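\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\Lc}{\mathcal L}
\newcommand{\Mc}{\mathcal M}
\newcommand{\Bc}{\mathcal B}
\newcommand{\Gc}{\mathcal G}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\var}{\operatorname{Var}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\wick}[1]{\mathopen{:}#1\mathclose{:}}

\begin{document}

\title{Nodal deficiency and its fluctuations for random waves on surfaces with boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the nodal length of Gaussian combinations of Dirichlet or Neumann eigenfunctions. Cammarota, Marinucci and Wigman found a logarithmic deficiency in its expectation on the Dirichlet hemisphere. We prove that a logarithmic deficiency, proportional to the perimeter as Berry predicted, occurs on every smooth compact surface with boundary, for frequency windows $[\lambda,\lambda+\eta]$ with $\lambda^{3/4+\varepsilon}\le\eta=o(\lambda)$. Both for these ensembles and for a single eigenspace of the hemisphere, we determine the zero density at the boundary, the expected length up to $o(1)$ and its variance up to $O(1)$, and we prove a Central Limit Theorem. It follows that the deficiency can be detected from one sample.
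\end{abstract}

\maketitle

\section{Introduction}

\subsection{Nodal length in presence of boundary}

The nodal length of a function on a surface is the length of its zero set. For Berry's isotropic random wave of wavenumber $k$, its mean is $k/(2\sqrt2)$ per unit area. Its variance on a fixed smooth convex domain $D$ is asymptotic to $|D|\log k/(256\pi)$ \cite{Berry,NPR}.

To model a boundary, Berry \cite{Berry} considered the Gaussian field on the half-plane with covariance
\begin{equation}\label{eq:half}
J_0(k|x-z|)+\sigma J_0(k|x-\bar z|).
\end{equation}
Here $\bar z$ is the mirror image of $z$, and $\sigma=-1$ (Dirichlet) or $\sigma=1$ (Neumann). He found a deficit of nodal lines whose density decays like the inverse distance to the boundary. He conjectured that, in a chaotic billiard $M$, it shortens the nodal line by about $|\partial M|\log k/(64\sqrt2\pi)$; see also \cite{GL}.

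Cammarota, Marinucci and Wigman \cite{CMW} established such a law for random Dirichlet eigenfunctions of degree $\ell$ on the hemisphere. They evaluated the zero density close to the equator and far from it, and deduced that the expected nodal length is
\begin{equation}\label{eq:CMW}
\frac{\pi}{\sqrt2}\sqrt{\ell(\ell+1)}-\frac{\log \ell}{32\sqrt2}+O(1).
\end{equation}
Their proof rests on an exact reflection formula for the covariance, which a general surface does not have. They also raised the possibility that the variance stays logarithmic in presence of boundary, so that one sample would reveal the deficiency. We address both points.

\subsection{Boundary-adapted random waves}

Let $M$ be a compact connected smooth Riemannian surface with nonempty smooth boundary, and let $y=y(x)$ be the distance from $x$ to $\partial M$. Let $(\phi_j)$ be a real orthonormal basis with $-\Delta\phi_j=\nu_j^2\phi_j$, $\nu_j\ge0$, satisfying the Dirichlet ($\sigma=-1$) or the Neumann ($\sigma=1$) condition. For a window $I=[\lambda,\lambda+\eta]$ containing $N$ of the $\nu_j$, put
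\[
T=c_I\sum_{\nu_j\in I}\xi_j\phi_j,\qquad c_I^2=\frac{2\pi}{\int_I\nu\,d\nu},\qquad
k^2=\frac1N\sum_{\nu_j\in I}\nu_j^2,\qquad \Lambda=\frac k\eta ,
\]
where the $\xi_j$ are independent standard Gaussians. We let $\lambda\to\infty$ in one of two regimes.
\begin{itemize}
\item[(G)] $M$ is general, and $\lambda^{3/4+\varepsilon_0}\le\eta=o(\lambda)$ for a fixed $\varepsilon_0>0$.
\item[(H)] $M$ is the unit hemisphere and $I=[\ell,\ell+1]$ with $\ell$ an integer.
\end{itemize}
In (H) the window holds one eigenspace, and $k=\Lambda=\sqrt{\ell(\ell+1)}$. By the addition theorem, the covariance $r(x,z)=\E[T(x)T(z)]$ is then
\begin{equation}\label{eq:covH}
r(x,z)=P_\ell(\cos d(x,z))+\sigma P_\ell(\cos d(x,\bar z)).
\end{equation}
For $\sigma=-1$ this is the ensemble of \cite{CMW}.

We write $\Lc(D)$ for the length of $T^{-1}(0)\cap D\setminus\partial M$, and $\Lc=\Lc(M)$. (The equator is counted in \cite{CMW}, which adds $2\pi$.) The zero density is
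\[
K(x)=\big(2\pi\var T(x)\big)^{-1/2}\,\E\big[|\nabla T(x)|\,\big|\,T(x)=0\big].
\]

\subsection{Principal results}

For a centred Gaussian vector $(Z_0,Z_1,Z_2)$ with covariance $\Sigma$, let
$F(\Sigma)=(2\pi\Sigma_{00})^{-1/2}\E[\,|(Z_1,Z_2)|\mid Z_0=0]$. For $\psi>0$ define
\[
\Sigma_\sigma(\psi)=\Id+\sigma\begin{pmatrix}J_0(\psi)&\sqrt2J_0'(\psi)&0\\ \sqrt2J_0'(\psi)&2J_0''(\psi)&0\\0&0&-2J_0'(\psi)/\psi\end{pmatrix},
\qquad \rho_\sigma(\psi)=2F(\Sigma_\sigma(\psi)).
\]
This is Berry's profile: the zero density of \eqref{eq:half} at height $\psi/2k$, divided by its value at infinity. One has $\rho_-(0+)=\sqrt2/\pi$ and $\rho_+(0+)=2/\pi$. We shall see that the limit
\begin{equation}\label{eq:b}
b_\sigma=\lim_{\Psi\to\infty}\Big(16\pi\int_0^\Psi(\rho_\sigma(\psi)-1)\,d\psi+\log\Psi\Big)
\end{equation}
exists. It is an absolute constant.

\begin{theorem}[Zero density]\label{thm:density}\
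\begin{enumerate}
\item In regime {\rm(G)}, uniformly on the interior of $M$,
\[
K(x)=\frac{k}{2\sqrt2}\Big[\rho_\sigma(2ky)+O(\Lambda^{-1/4})\Big].
\]
\item In regime {\rm(H)} the same holds with error $O_\Psi(1/k)$ for $0<2ky\le\Psi$, for every fixed $\Psi$.
\item In regime {\rm(H)}, let $\varpi=k\sin 2y$ and $\theta=(2\ell+1)y-\pi/4$. Uniformly for $\varpi$ larger than an absolute constant,
\[
K(x)=\frac{k}{2\sqrt2}\Big[1-\sigma\sqrt{\frac{2}{\pi\varpi}}\cos\theta+\frac{15\cos2\theta-1}{16\pi\varpi}+O(\varpi^{-3/2})\Big].
\]
\end{enumerate}
\end{theorem}

Part (2) extends \cite[Theorem 1.2(2)]{CMW} from $ky\to0$ to the whole boundary layer. The expansion in \cite[Theorem 1.2(1)]{CMW} is stated with $2\ell y$ in place of $\varpi$, up to the pole, and with a smaller remainder. Part (3) shows that this form has to be amended when $y$ is of order one. The consequence \eqref{eq:CMW} is unaffected.

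\begin{theorem}[Expected length]\label{thm:mean}
Let $\gamma$ be Euler's constant. In regime {\rm(G)},
\[
\E[\Lc]=\frac{|M|}{2\sqrt2}\,k-\frac{|\partial M|}{64\sqrt2\,\pi}\Big(\log\Lambda+\frac32-\gamma-b_\sigma\Big)+o(1).
\]
In regime {\rm(H)},
\[
\E[\Lc]=\frac{\pi}{\sqrt2}\,k-\frac1{32\sqrt2}\big(\log(4k)-b_\sigma\big)+o(1).
\]
\end{theorem}

\begin{theorem}[Fluctuations]\label{thm:var}
We have
\[
\var(\Lc)=\frac{|M|}{256\pi}\log\Lambda+O(1)\quad\text{in {\rm(G)}},\qquad
\var(\Lc)=\frac1{64}\log\ell+O(1)\quad\text{in {\rm(H)}}.
\]
In both regimes, the Wasserstein distance from $(\Lc-\E[\Lc])/\sqrt{\var(\Lc)}$ to the standard Gaussian law is $O((\log\Lambda)^{-1/2})$.
\end{theorem}

The constant $1/64$ is twice $|M|/(256\pi)$. The reason is that in (H) the nodal set is invariant under the half-turn $z\mapsto z^*$ about the polar axis. Theorems \ref{thm:mean} and \ref{thm:var} immediately give the following.

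\begin{corollary}\label{cor}
In both regimes, and for both boundary conditions,
\[
\frac{1}{\log\Lambda}\Big(\Lc-\frac{|M|}{2\sqrt2}\,k\Big)\longrightarrow-\frac{|\partial M|}{64\sqrt2\,\pi}\qquad\text{in }L^2 .
\]
Moreover, $\Lc<|M|k/(2\sqrt2)$ with probability $1-O(1/\log\Lambda)$.
\end{corollary}

\section{Discussion}

\subsection{Earlier work}

Besides \cite{CMW}, the rigorous results on the boundary bias known to us concern the square \cite{CKW,KS}, where the answer is arithmetic. Gnutzmann and Lois \cite{GL} extended Berry's half-space computation to higher dimensions. They noted that in dimension two the constant term depends on an artificial cut-off height. In Theorem \ref{thm:mean} the window supplies that height, namely $1/\eta$.

Without boundary, the logarithmic variance on the sphere is due to Wigman \cite{Wig}, and band-limited spherical fields were treated by Todino \cite{Tod}. Central Limit Theorems were proved in \cite{MRW} for the sphere, in \cite{NPR} for the plane, and in \cite{DNPR} for shrinking balls of closed surfaces without conjugate points. For the total nodal volume of Zelditch's ensembles \cite{Zel} on closed manifolds, Stecconi and Todino \cite{ST2} recently obtained variance bounds for all windows, and the exact order when $\eta\asymp\lambda$.

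\subsection{Method and scope}

The cancellation of the second Wiener chaos by Green's formula, and the dominance of the fourth, are ideas from \cite{MPRW,MRW,NPR}. Chaos expansions for inhomogeneous fields, and the normalisation by the mean eigenvalue $k^2$, appear in \cite{ST1}. We apply the same cancellation to the mean. It removes exactly the term that is linear in the perturbation of the covariance, so the remainder in the local Weyl law enters only at second order. A rather weak Weyl law, uniform up to the boundary, is therefore enough. We prove one in Appendix \ref{app} by the resolvent method of Pleijel and Agmon--Kannai \cite{Pl,AK}.

No dynamical assumption is made on $M$. We prove nothing about windows narrower than $\lambda^{3/4}$ on a general surface, or about individual eigenfunctions.

Below $\lambda$ is large. Implied constants may depend on $M$, $\varepsilon_0$ and on fixed parameters, such as the order of a derivative.

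\section{Joint distribution of $(T,\nabla T)$}

In orthonormal frames, put
\[
X(x)=\big(T(x),\tfrac{\sqrt2}{k}\nabla T(x)\big),\qquad R(x,z)=\E[X(x)\otimes X(z)],\qquad \Sigma(x)=R(x,x)=\Id+S(x).
\]
Then $K=\frac k{\sqrt2}F(\Sigma)$. For $h\in\R^N$, let $X_h$ be the value of $X$ at $\xi=h$. In (H) set $y_*=\min(y,\frac\pi2-y)$ and $d_*(x,z)=\min(d(x,z),d(x,z^*))$. In (G) set $y_*=y$ and $d_*=d$. Finally, let $v=(1,i\sqrt2,0)$.

\subsection{Radial kernels}

Consider a covariance $p(s)$, $s=d(x,z)$, on the plane. Use frames whose first vector points along the geodesic from $x$ to $z$. The corresponding matrix $R$ is
\[
\mathbf P(s)=\begin{pmatrix}p&\sqrt2p'/k&0\\-\sqrt2p'/k&-2p''/k^2&0\\0&0&-2p'/(k^2s)\end{pmatrix}.
\]
On the sphere, $\sin s$ replaces $s$ in the last entry. For $p=J_0(ks)$ and for $p=P_\ell(\cos s)$, the matrix $\mathbf P$ is bounded, and when $a\le1$
\begin{equation}\label{eq:radial}
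\mathbf P(s)=a\re(e^{i\theta}\,\bar v\otimes v)+O(a^3).
\end{equation}
Here $a^2=2/(\pi ks)$ and $\theta=ks-\frac\pi4$ in the first case, while $a^2=2/(\pi k\sin s)$ and $\theta=(\ell+\frac12)s-\frac\pi4$ in the second. Indeed, $p$ and $p'/k$ equal $a\cos\theta$ and $-a\sin\theta$ up to $O(a^3)$, by the Bessel asymptotics and by \cite[Theorem 8.21.13]{Sz}. The differential equation for $p$ then gives $p''$.

A reflected kernel contributes $\sigma\,\mathrm{diag}(1,-1,1)\mathbf P(2y)$ to $\Sigma(x)$, with the first frame vector along the inward normal. In particular, $\Sigma_\sigma(2ky)$ is the matrix $\Sigma$ of the field \eqref{eq:half}.

\subsection{The covariance on a general surface}

Let $\langle\cdot\rangle$ denote the average over $\nu\in I$ with respect to $\nu\,d\nu$. Weyl's law $\#\{\nu_j\le\mu\}=|M|\mu^2/4\pi+O(\mu)$ holds for both boundary conditions \cite{SV}. In (G) it gives
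\begin{equation}\label{eq:weyl}
N\asymp k\eta,\qquad \langle\nu^2\rangle=k^2(1+O(1/\eta)).
\end{equation}

Fix finitely many isothermal charts, with metric $w(x)|dx|^2$. Each is either a closed unit disc in the interior of $M$, or a closed upper unit half-disc with $\partial M=\{x_2=0\}$. We require the parts $\{|x|<1/8\}$ to cover $M$. Put
\[
r^c(x,z)=\big\langle J_0(\nu c|x-z|)+\sigma J_0(\nu c|x-\bar z|)\big\rangle ,
\]
omitting the second term in interior charts. Let $\varepsilon=\varepsilon_0/2$ and $\delta=k^{1/2+\varepsilon}/\eta$. Then in (G)
\begin{equation}\label{eq:delta}
\delta^2k^{1/2}\to0,\qquad \delta\Lambda^{1/2}\to0 .
\end{equation}

\begin{proposition}\label{prop:weyl}
In regime {\rm(G)} the following hold.
\begin{enumerate}
\item For $|x|\le\frac14$, $|z|\le\frac12$ and all multi-indices $\alpha,\beta$,
\[
k^{-|\alpha|-|\beta|}\,\partial_x^\alpha\partial_z^\beta(r-r^c)(x,z)\big|_{c=\sqrt{w(x)}}=O(\delta).
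\]
For $|x|\le\frac14$ and all other $z\in M$, the same scaled derivatives of $r$ are $O(\delta)$.
\item If $y\ge k^{-1/2}$, then $|S(x)|\ll k^{\varepsilon}/(\eta y)$.
\end{enumerate}
\end{proposition}

The proof is in Appendix \ref{app}.

\subsection{Consequences in both regimes}

\begin{lemma}\label{lem:R}
We have $\E|\nabla^mT|^2\ll_m k^{2m}$ and $\|X_h\|^2_{L^2(M)}\ll|h|^2/(k\eta)$. Moreover,
\begin{equation}\label{eq:decay}
|R(x,z)|\ll(1+kd_*(x,z))^{-1/2}+\Lambda^{-1/2},\qquad |S(x)|\ll(1+ky_*)^{-1/2}+\Lambda^{-1/2},
\end{equation}
and, uniformly in $x$,
\begin{equation}\label{eq:Rint}
\int_M|R|^2dz\ll\frac1{k\eta},\qquad\int_M|R|^4dz\ll\frac{\log\Lambda}{k^2},\qquad\int_M|R|^6dz\ll\frac1{k^2}.
\end{equation}
\end{lemma}

\begin{proof}
In (G), the bound on derivatives and \eqref{eq:decay} follow from Proposition \ref{prop:weyl}(1) and \eqref{eq:delta}, since all derivatives of $u\mapsto J_0(|u|)$ are $O((1+|u|)^{-1/2})$. In (H), $T$ is the normalised odd or even part of an isotropic spherical harmonic, which bounds the derivatives. There \eqref{eq:decay} follows from \eqref{eq:covH} and \eqref{eq:radial}, because $\sin d(x,z)$ and $\sin d(x,\bar z)$ are both $\gg d_*(x,z)$.

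Green's formula gives $\|X_h\|^2=c_I^2\sum h_j^2(1+2\nu_j^2/k^2)$, and $c_I^2\asymp1/(k\eta)$. Each row of $R(x,\cdot)$ is an $X_h$ with $|h|^2\le\operatorname{tr}\Sigma(x)\ll1$. This proves the first bound in \eqref{eq:Rint}. For the other two, use $|R|\ll(1+kd_*)^{-1/2}$ where $d_*\le1/\eta$. Elsewhere use $|R|\ll\Lambda^{-1/2}$ together with the first bound.
\end{proof}

\begin{lemma}\label{lem:S}
Let $\psi=2ky$. In a suitable frame,
\begin{equation}\label{eq:S}
S(x)=\sigma a\re(e^{i\theta}v\otimes v)+S'
\end{equation}
in each of the following cases.
\begin{itemize}
\item In {\rm(H)}, for $\varpi\ge1$, with $a=\sqrt{2/(\pi\varpi)}$, $\theta=(2\ell+1)y-\frac\pi4$ and $S'=O(\varpi^{-3/2})$.
\item In {\rm(G)}, for $\psi\ge1$ and $y\le k^{-1/2}$, with $a=\sqrt{2/(\pi\psi)}\,\frac{\sin\eta y}{\eta y}$, $\theta=(2\lambda+\eta)y-\frac\pi4$ and $S'=O(\psi^{-3/2}+\delta)$.
\end{itemize}
In {\rm(G)} also $\Sigma(x)=\Sigma_\sigma(\psi)+O(\Lambda^{-1/2})$ on all of $M$. In both regimes $\int_M|S|^2\ll k^{-1}\log\Lambda$.
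\end{lemma}

\begin{proof}
Case (H) is \eqref{eq:radial}. In (G), let $y\le k^{-1/2}$ and $t=\sqrt{w(x)}\,x_2$, so that $y=t+O(t^2)$. By Proposition \ref{prop:weyl}(1) and \eqref{eq:weyl}, each entry of $S$ is, up to $O(\delta)$, of the form $\langle(\nu/k)^jB(2\nu t)\rangle$. Here $0\le j\le2$, and $B$ is the corresponding entry of $\Sigma_\sigma-\Id$. An integration by parts in $\nu$ shows that the $t$-derivative of this expression is $O(k/(\eta t))$. Hence replacing $t$ by $y$ costs $O(ky/\eta)=O(\delta)$.

Now insert the Bessel asymptotics. Up to $O(\psi^{-3/2})$, we must average $\sqrt{2/(\pi\psi)}\,g(\nu)e^{2i\nu y}$ over $I$ with respect to $d\nu/\eta$, where $g=1+O(1/\Lambda)$ and $g'=O(1/k)$. The average of $e^{2i\nu y}$ is $e^{i(2\lambda+\eta)y}\sin(\eta y)/(\eta y)$. Integrating by parts, the average of $(g-1)e^{2i\nu y}$ is $O(1/(\Lambda\eta y))=O(1/\psi)$. This proves \eqref{eq:S}.

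For $y\le1/\eta$, replacing $\nu$ by $k$ instead costs $O((\Lambda^{-1}+\eta y)(1+ky)^{-1/2})=O(\Lambda^{-1/2})$. For $y\ge1/\eta$, both $S$ and $\Sigma_\sigma(\psi)-\Id$ are $O(\Lambda^{-1/2})$. The last assertion follows by integrating the square of \eqref{eq:S}, using \eqref{eq:delta} and Proposition \ref{prop:weyl}(2) in (G).
\end{proof}

\section{Perturbative analysis away from the boundary}\label{sec:away}

Let $p_\Sigma$ be the centred Gaussian density on $\R^3$ with nondegenerate covariance $\Sigma$. Put
\[
\Gamma_\Sigma(b)=\int_{\R^2}|t|\,p_\Sigma\big((0,t)-b\big)\,dt,\qquad A_q(\Sigma)=\nabla^q\Gamma_\Sigma(0),\qquad A_q=A_q(\Id).
\]
The function $\Gamma_\Sigma$ is even and entire, and $F(\Sigma)=\Gamma_\Sigma(0)$. Write $b=(b_0,b')$. If $Z$ is a standard Gaussian vector in $\R^2$, then $\E|b'+Z|=\sqrt{\pi/2}\;{}_1F_1(-\frac12;1;-\frac12|b'|^2)$. Hence
\[
\Gamma_{\Id}(b)=\frac12+\Big(\frac{|b'|^2}8-\frac{b_0^2}4\Big)+\Big(\frac{b_0^4}{16}-\frac{b_0^2|b'|^2}{16}-\frac{|b'|^4}{128}\Big)+O(|b|^6).
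\]
At $b=\alpha v+\beta\bar v$, the quartic term equals $\frac1{16}(\alpha+\beta)^4+\frac18(\alpha^2-\beta^2)^2-\frac1{32}(\alpha-\beta)^4$. Extending the tensors complex-multilinearly, we get
\begin{equation}\label{eq:A}
A_2=\mathrm{diag}\big(-\tfrac12,\tfrac14,\tfrac14\big),\quad A_2(v,v)=-1,\quad A_4(v,v,\bar v,\bar v)=-\tfrac14,\quad A_4(v,v,v,v)=\tfrac{15}4 .
\end{equation}
All the $A_q$ are invariant under orthogonal changes of frame. Define
\[
F_2(S)=F(\Id+S)-\tfrac12-\tfrac12\,A_2\cdot S ,
\]
where the dot denotes full contraction.

\begin{lemma}\label{lem:taylor}
If $|S|\le\frac12$, then $F_2(S)=O(|S|^2)$. If $S$ has the form \eqref{eq:S} with $|a|$ and $|S'|$ small, then $A_2\cdot S=-\sigma a\cos\theta+O(|S'|)$ and
\[
F_2(S)=\frac{a^2}{64}(15\cos2\theta-1)+O\big(|a|^3+|a||S'|+|S'|^2\big).
\]
\end{lemma}

\begin{proof}
The Gaussian density satisfies the heat equation $\partial_\Sigma p_\Sigma=\frac12\nabla^2p_\Sigma$. Taylor's formula therefore gives $F_2(S)=\frac18A_4\cdot(S\otimes S)+O(|S|^3)$. For $S=\re(e^{i\theta}v\otimes v)$ we have
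\[
A_4\cdot(S\otimes S)=\tfrac12A_4(v,v,\bar v,\bar v)+\tfrac12\re\big(e^{2i\theta}A_4(v,v,v,v)\big).
\]
Now use \eqref{eq:A}.
\end{proof}

Lemmas \ref{lem:S} and \ref{lem:taylor} prove Theorem \ref{thm:density}(3). By \eqref{eq:decay}, we may fix a large $\Psi_0$ such that $|S|\le\frac12$ whenever $2ky_*\ge\Psi_0/2$. Put
\[
\Gc=\{2ky_*\ge\Psi_0\},\qquad \Bc=M\setminus\Gc .
\]
Thus $\Bc$ is a boundary layer, together with a polar cap in (H). Since $F$ is Lipschitz near $\Id$, Lemma \ref{lem:S} proves Theorem \ref{thm:density}(1) on $\Gc$.

\section{Analysis at the boundary}\label{sec:at}

\subsection{The zero density in the boundary layer}

Fix $\Psi$, and rescale around a point $x_0\in\partial M$. In (G) use the coordinates $u=k\sqrt{w(x_0)}(x-x_0)$. In (H) let $u$ be $k$ times the longitude and latitude measured from $x_0$. Put $e=\Lambda^{-1/2}$ in (G) and $e=k^{-2}$ in (H). On bounded sets of $u$, the metric multiplied by $k^2$ is Euclidean up to $O(e)$, and $2ky=2u_2+O(e)$. Moreover, in every $C^m$ norm,
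\begin{equation}\label{eq:local}
r=J_0(|u-u'|)+\sigma J_0(|u-\bar u'|)+O(e).
\end{equation}
In (G) this follows from Proposition \ref{prop:weyl}(1). In (H) it follows from the series
\begin{equation}\label{eq:series}
P_\ell(\cos s)=\sum_{j\ge0}\frac{(-q/4)^j}{(j!)^2}\prod_{i<j}\Big(1-\frac{i(i+1)}{k^2}\Big),\qquad q=4k^2\sin^2\frac s2 .
\end{equation}
The products lie in $[0,1]$ and equal $1+O(j^3/k^2)$. So the series is $J_0(\sqrt q)+O(k^{-2})$, locally uniformly in $q\in\mathbb C$.

Let $f=T$ in the Neumann case. In the Dirichlet case let
\[
f=T/u_2=\int_0^1\partial_2T(u_1,tu_2)\,dt .
\]
In the interior, $f$ has the same zeros and the same zero density as $T$. By \eqref{eq:local}, the covariance of $f$ is within $O(e)$, in every $C^m$ norm, of a fixed smooth covariance. The limiting variance is $1+J_0(2u_2)$ or $(1-J_0(2u_2))/u_2^2$. It is bounded below on bounded sets, including at $u_2=0$.

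If $\Omega$ is the conditional covariance of $(Z_1,Z_2)$ given $Z_0$, then $F(\Sigma)=(2\pi\Sigma_{00})^{-1/2}\E|\Omega^{1/2}Z|$. Since $\|\Omega^{1/2}-\Omega'^{1/2}\|\le\|\Omega-\Omega'\|^{1/2}$, the function $F$ is H\"older continuous of order $\frac12$ on bounded sets of positive semidefinite matrices with $\Sigma_{00}$ bounded below. Applying this to $f$, we find that $\rho_\sigma$ is bounded and that
\[
K=\frac k{2\sqrt2}\big(\rho_\sigma(2ky)+O_\Psi(e^{1/2})\big),\qquad 0<2ky\le\Psi .
\]
This completes the proof of Theorem \ref{thm:density}.\qed

\subsection{Moments of the local length}

\begin{lemma}\label{lem:cell}
Let $1\le p<\infty$.
\begin{enumerate}
\item In {\rm(H)}, a polar cap $C$ of radius $O(1/k)$ satisfies $\int_CK\ll1/k$, and $\Lc(C)\ll1$ almost surely.
\item If $Q$ has diameter at most $1/k$ and avoids the polar cap of $\Bc$, then $\|\Lc(Q)\|_p\ll_p1/k$.
\item $\|\Lc(\Bc)\|_p\ll_p1$.
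\end{enumerate}
\end{lemma}

\begin{proof}
(1) At distance $t\ll1/k$ from the pole, \eqref{eq:covH} and \eqref{eq:series} give $\var T\ge1-|P_\ell(\cos2t)|\gg(kt)^2$. Thus $K\ll1/t$, which gives the first bound. The second follows from Crofton's formula. Indeed, the great circles meeting $C$ have measure $O(1/k)$, and almost every one of them carries at most $2\ell$ zeros.

(2) After rescaling by $k$, the set $Q$ lies in a coordinate square of bounded size. On this square there is a Gaussian field $f$ with the same interior zeros as $T$, whose variance is bounded below and whose derivatives all have bounded variance. (Near the boundary take $f$ as above, and otherwise take $f=T$.) By Sobolev's inequality, the supremum of each derivative of $f$ has bounded moments of all orders.

The length of the zero set is at most the integral of the number of zeros on horizontal segments, plus the same integral for vertical segments. It thus suffices to bound the moments of the number $n$ of zeros on one segment. We argue as Nualart and Wschebor do (see \cite[Chapter 3]{AW}). Cut the segment into $m$ equal parts. If $n\ge mq$, then one part contains $q$ zeros, so $|f|\ll_q m^{-q}\sup|f^{(q)}|$ at its left endpoint. Therefore
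\[
\mathbb P(n\ge mq)\le\mathbb P\big(\sup|f^{(q)}|>m\big)+m\cdot O_q(m^{1-q})\ll_q m^{2-q}.
\]
Since $q$ is arbitrary, (2) follows.

(3) Cover the layer by $O(k)$ sets as in (2), and use (1) for the cap.
\end{proof}

\section{Proof of Theorem \ref{thm:mean}: expected nodal length}

We have seen that $\var T>0$ in the interior, except possibly at the pole in (H). There the map $(\xi,x)\mapsto T(x)$ is a submersion, so $0$ is almost surely a regular value of $T$ by Sard's theorem. The Kac--Rice formula \cite[Theorem 6.8]{AW} requires only these two facts for a smooth Gaussian field, centred or not. It gives $\E[\Lc(D)]=\int_DK$.

By \eqref{eq:A} and Green's formula,
\begin{equation}\label{eq:green}
\int_MA_2\cdot(X\otimes X)=\frac12\int_M\Big(\frac{|\nabla T|^2}{k^2}-T^2\Big)=\frac{c_I^2}2\sum_{\nu_j\in I}\Big(\frac{\nu_j^2}{k^2}-1\Big)\xi_j^2 .
\end{equation}
The right-hand side has mean zero by the definition of $k$. Since $A_2\cdot\Id=0$, we get $\int_MA_2\cdot S=0$. This yields the exact identity
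\begin{equation}\label{eq:exact}
\E[\Lc]=\frac{|M|}{2\sqrt2}\,k+\frac k{\sqrt2}\int_MF_2(S(x))\,dx .
\end{equation}
We split the last term into regions depending on a large number $\Psi$. We let first $\lambda\to\infty$ and then $\Psi\to\infty$.

\subsection*{The boundary layer}
Bessel's equation gives $A_2\cdot(\Sigma_\sigma-\Id)=\sigma J_0''$. By Section \ref{sec:at}, on $\{2ky\le\Psi\}$ the function $F_2(S)$ is uniformly within $o(1)$ of
\[
\Phi(\psi)=F_2(\Sigma_\sigma(\psi)-\Id)=\tfrac12(\rho_\sigma(\psi)-1)-\tfrac\sigma2J_0''(\psi),\qquad\psi=2ky .
\]
By \eqref{eq:radial} and Lemma \ref{lem:taylor}, $\Phi(\psi)=(15\sin2\psi-1)/(32\pi\psi)+O(\psi^{-3/2})$ for large $\psi$. Also $\int_0^\Psi J_0''=O(\Psi^{-1/2})$. Hence the limit \eqref{eq:b} exists, and the layer contributes
\begin{equation}\label{eq:layer}
\frac{|\partial M|}{2\sqrt2}\int_0^\Psi\Phi+o(1)=\frac{|\partial M|}{64\sqrt2\,\pi}(b_\sigma-\log\Psi)+O(\Psi^{-1/2})+o(1).
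\end{equation}

\subsection*{The rest of the hemisphere}
The cap $\{2k(\frac\pi2-y)\le\Psi\}$ contributes $O_\Psi(1/k)$, by Lemma \ref{lem:cell}(1). The area element is $2\pi\cos y\,dy$. By Lemmas \ref{lem:S} and \ref{lem:taylor}, the remaining region contributes
\[
\frac1{32\sqrt2}\int_{\Psi/2k}^{\pi/2-\Psi/2k}\frac{15\cos2\theta-1}{\sin y}\,dy+O(\Psi^{-1/2})=-\frac1{32\sqrt2}\log\frac{4k}\Psi+O(\Psi^{-1/2})+o(1).
\]
Here the oscillatory part is $O(1/\Psi)$, by integration by parts. Adding \eqref{eq:layer} with $|\partial M|=2\pi$ proves the theorem in (H).

\subsection*{The rest of a general surface}
By Proposition \ref{prop:weyl}(2) and \eqref{eq:delta}, the region $y\ge k^{-1/2}$ contributes
\[
\ll k\int_{k^{-1/2}}^\infty\frac{k^{2\varepsilon}}{\eta^2y^2}\,dy=\delta^2k^{1/2}=o(1).
\]
For $\Psi\le\psi\le2k^{1/2}$, Lemmas \ref{lem:S} and \ref{lem:taylor} give
\[
F_2(S)=\frac{a^2}{64}(15\cos2\theta-1)+O(\psi^{-3/2}+|a|\delta+\delta^2),\qquad a^2=\frac2{\pi\psi}\Big(\frac{\sin(\psi/2\Lambda)}{\psi/2\Lambda}\Big)^2 .
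\]
Since $\int_0^\infty|a|\,d\psi\ll\Lambda^{1/2}$, the integral in $\psi$ of the error is $O(\Psi^{-1/2}+\delta\Lambda^{1/2}+\delta^2k^{1/2})=O(\Psi^{-1/2})+o(1)$. The area element is $(1+O(y))|\partial M|\,d\psi/2k$, and the term $O(y)$ contributes $o(1)$. The total variation of $a^2$ on $[\Psi,\infty)$ is $O(1/\Psi)$, and $d\theta/d\psi$ is a constant close to $1$. So the oscillatory term contributes $O(1/\Psi)$.

Two integrations by parts give, as $t_0\to0$,
\[
\int_{t_0}^\infty\frac{\sin^2t}{t^3}\,dt=\frac32+\int_{t_0}^\infty\frac{\cos2t}t\,dt+o(1)=\frac32-\gamma-\log(2t_0)+o(1).
\]
Since $\eta k^{-1/2}\to\infty$, the non-oscillatory term contributes
\[
-\frac{|\partial M|}{64\sqrt2\,\pi}\int_{\Psi/2\Lambda}^{\eta k^{-1/2}}\frac{\sin^2t}{t^3}\,dt=-\frac{|\partial M|}{64\sqrt2\,\pi}\Big(\log\frac\Lambda\Psi+\frac32-\gamma\Big)+o(1).
\]
Adding \eqref{eq:layer} proves the theorem in (G).\qed

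\section{Proof of Theorem \ref{thm:var}: fluctuations of the nodal length}

\subsection{Chaos expansion}

By Lemma \ref{lem:cell}, $\Lc$ is square integrable. Let $Y[q]$ denote the projection of $Y$ onto the $q$-th Wiener chaos, and let colons denote Wick products. Suppose that $\Sigma$ is nondegenerate on the closure of $D$. The Kac--Rice formula for the field with shifted coefficients $\xi+h$ reads
\[
\E\big[\Lc(D)\,e^{h\cdot\xi-|h|^2/2}\big]=\frac k{\sqrt2}\int_D\Gamma_{\Sigma(x)}(X_h(x))\,dx .
\]
The transform on the left is injective. It maps the $q$-th chaos to homogeneous polynomials of degree $q$ in $h$, and it maps $\wick{X^{\otimes q}}$ to $X_h^{\otimes q}$. Therefore
\begin{equation}\label{eq:chaos}
\Lc(D)[q]=\frac k{\sqrt2\,q!}\int_DA_q(\Sigma(x))\cdot\wick{X(x)^{\otimes q}}\,dx .
\end{equation}
The odd projections vanish. For symmetric tensors $B$ and $B'$, the covariance of $B\cdot\wick{X(x)^{\otimes q}}$ and $B'\cdot\wick{X(z)^{\otimes q}}$ is $q!\,B\cdot R(x,z)^{\otimes q}B'$. So if $|B(x)|\le\beta(x)$, Schur's test gives
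\begin{equation}\label{eq:schur}
\var\int_MB\cdot\wick{X^{\otimes q}}\ \ll_q\iint\beta(x)\beta(z)|R(x,z)|^q\le\|\beta\|_2^2\,\sup_x\int_M|R|^qdz .
\end{equation}
We shall use this with $\beta=|S|+\mathbf 1_{\Bc}$. By Lemma \ref{lem:S}, $\|\beta\|_2^2\ll k^{-1}\log\Lambda$. Put
\[
\Mc=\frac k{24\sqrt2}\int_MA_4\cdot\wick{X^{\otimes4}} .
\]

\begin{proposition}\label{prop:reduce}
We have $\var(\Lc-\Lc[4])=O(1)$, and $\|\Lc[4]-\Mc\|_2\ll\Lambda^{-c}$ for some $c>0$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:cell}(3), it is enough to prove the first assertion for $\Lc(\Gc)$.

\emph{Second chaos.} Write $\mathbf 1_{\Gc}A_2(\Sigma)=A_2+B$, where $|B|\ll\beta$. By \eqref{eq:green}, the part of $\Lc(\Gc)[2]$ coming from $A_2$ has variance $\ll k^2c_I^4N\Lambda^{-2}\ll1/\Lambda$. In (G), the part coming from $B$ has variance $\ll\eta^{-1}\log\Lambda=o(1)$, by \eqref{eq:schur} and \eqref{eq:Rint}. In (H), by \eqref{eq:schur} and \eqref{eq:decay}, its variance is
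\[
\ll\iint g(x)g(z)\,d_*(x,z)^{-1}\,dx\,dz,\qquad g=y_*^{-1/2}.
\]
This integral is finite. Indeed, the integrand is the product of the square roots of $g(x)g(z)$, $g(x)/d_*$ and $g(z)/d_*$, and each of these lies in $L^{3/2}(M\times M)$.

\emph{Chaoses of order at least six.} For $|S|\le\frac12$ we have $|\Gamma_\Sigma(b)|\le Ce^{C|b|^2}$ on $\mathbb C^3$. Cauchy's estimate at radius $\sqrt q$ gives $|A_q(\Sigma)|\le C_1^q\sqrt{q!}$. By \eqref{eq:chaos}, for $Q,Q'\subset\Gc$,
\[
\big|\operatorname{Cov}(\Lc(Q)[q],\Lc(Q')[q])\big|\le k^2\int_Q\int_{Q'}(C_2|R|)^q .
\]
Partition $\Gc$ into $O(k^2)$ cells of diameter at most $1/k$, so that any ball of radius $O(1/k)$ meets $O(1)$ cells. Call a pair of cells \emph{far} if $C_2|R|\le\frac12$ on their product. Summing over $q\ge6$, the far pairs contribute $\ll k^2\iint|R|^6\ll1$ to the variance, by \eqref{eq:Rint}. By \eqref{eq:decay}, there are only $O(k^2)$ other pairs. For each of them, the Cauchy--Schwarz inequality and Lemma \ref{lem:cell}(2) bound the sum over $q\ge6$ by $\|\Lc(Q)\|_2\|\Lc(Q')\|_2\ll k^{-2}$. This proves the first assertion.

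\emph{Fourth chaos.} Let $\tau=\Lambda^{-c_0}$ with $c_0>0$ small. Let $\Bc_\tau$ be the set $\{2ky<\tau\}$, together with the polar cap of $\Bc$ in (H). By Theorem \ref{thm:density} and Lemma \ref{lem:cell}, $\|\Lc(\Bc_\tau)\|_1\ll\tau$ and $\|\Lc(\Bc_\tau)\|_4\ll1$. H\"older's inequality gives $\|\Lc(\Bc_\tau)\|_2\ll\tau^{1/3}$.

Next, $\Sigma_\sigma(\psi)$ is positive definite for $\psi>0$. To see this, let $\chi=\cos$ for $\sigma=1$ and $\chi=\sin$ for $\sigma=-1$. The plane wave expansion of \eqref{eq:half} shows that $\Sigma_\sigma(2u_2)$ is, up to scaling, the Gram matrix in $L^2(d\alpha)$ of
\[
\chi(u_2\sin\alpha),\qquad \sin\alpha\;\chi'(u_2\sin\alpha),\qquad i\cos\alpha\;\chi(u_2\sin\alpha).
\]
These functions are linearly independent when $u_2>0$. Since $\det\Sigma_\sigma$ is analytic at $0$, the least eigenvalue of $\Sigma_\sigma(\psi)$ is $\gg\psi^{C}$ on $(0,\Psi_0]$, for some $C$. If $c_0$ is small, \eqref{eq:local} then shows that the least eigenvalue of $\Sigma(x)$ is $\gg\tau^C$ outside $\Bc_\tau$. The definition of $\Gamma_\Sigma$ now gives
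\[
\big|\mathbf 1_{M\setminus\Bc_\tau}A_4(\Sigma)-A_4\big|\ll\tau^{-C'}\beta
\]
for some $C'$. By \eqref{eq:chaos}, \eqref{eq:schur} and \eqref{eq:Rint},
\[
\|\Lc[4]-\Mc\|_2\ll\tau^{1/3}+\tau^{-C'}k^{-1/2}\log\Lambda .
\]
Since $k\ge\Lambda$, a small enough $c_0$ finishes the proof.
\end{proof}

\subsection{The variance}

We have
\[
\var(\Mc)=\frac{k^2}{48}\iint W(R(x,z))\,dx\,dz,\qquad W(R)=A_4\cdot R^{\otimes4}A_4 ,
\]
and $W$ does not depend on the frames at $x$ and $z$. Expanding the fourth tensor power and using \eqref{eq:A},
\begin{equation}\label{eq:W}
W\big(a\re(e^{i\theta}\bar v\otimes v)\big)=\frac{a^4}{16}\sum_{j=0}^4\binom4je^{i(4-2j)\theta}\big|A_4\cdot(v^{\otimes(4-j)}\otimes\bar v^{\otimes j})\big|^2=a^4\Big(\frac3{128}+\omega(\theta)\Big),
\end{equation}
where $\omega$ is a fixed linear combination of $\cos2\theta$ and $\cos4\theta$.

\emph{Regime {\rm(G)}.} By \eqref{eq:Rint}, the points $x$ with $y<1/\eta$ contribute $O(\eta^{-1}\log\Lambda)=o(1)$ to $\var(\Mc)$. For other $x$, let $s=\sqrt{w(x)}|x-z|$, and let $c_1$ be a small constant. Outside the disc $\{s\le c_1/\eta\}\subset M$ we have $|R|^2\ll1/\Lambda$, so this range contributes $\ll k^2\Lambda^{-1}(k\eta)^{-1}=1$. The range $s\le1/k$ also contributes $O(1)$.

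For $1/k\le s\le c_1/\eta$, apply Proposition \ref{prop:weyl}(1). The reflected term is $O(\Lambda^{-1/2})$. Replacing $\nu$ by $k$, and $w(z)$ by $w(x)$ in the frame at $z$, costs $O((\Lambda^{-1}+\eta s)(ks)^{-1/2})=O(\Lambda^{-1/2})$. Thus $R=\mathbf P(s)+O(\Lambda^{-1/2})$, with $p=J_0(ks)$. By \eqref{eq:radial} and \eqref{eq:W},
\[
W(R)=\frac4{\pi^2k^2s^2}\Big(\frac3{128}+\omega(\theta)\Big)+O\big((ks)^{-3}+(ks)^{-3/2}\Lambda^{-1/2}\big).
\]
Integrate this against $k^2\cdot2\pi s(1+O(s))\,ds$. The errors contribute $O(1)$, and so does $\omega$, after an integration by parts. Hence
\[
\var(\Mc)=\frac{|M|}{48}\cdot2\pi\cdot\frac{4}{\pi^2}\cdot\frac3{128}\log\Lambda+O(1)=\frac{|M|}{256\pi}\log\Lambda+O(1).
\]

\emph{Regime {\rm(H)}.} By \eqref{eq:covH}, $R$ is the sum of a direct and a reflected matrix. The mixed terms of $W(R)$ are
\[
\ll k^{-2}\sum_{j=1}^3(\sin d(x,z))^{-j/2}(\sin d(\bar x,z))^{-(4-j)/2}.
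\]
The two exponents are each smaller than $2$ and add up to $2$, and the distance from $x$ to $\{\pm\bar x\}$ is $\asymp\sin2y$. So the integral in $z$ is $\ll k^{-2}(1+|\log\sin2y|)$, and the mixed terms contribute $O(1)$. The two pure terms combine into an integral over $z$ in the whole sphere. By \eqref{eq:radial} and \eqref{eq:W},
\[
\var(\Mc)=\frac{k^2}{48}(2\pi)^2\int_0^\pi W(\mathbf P(s))\sin s\,ds+O(1)=\frac1{128}\int_{1/k}^{\pi-1/k}\frac{ds}{\sin s}+O(1)=\frac{\log k}{64}+O(1).
\]

In both regimes, Proposition \ref{prop:reduce} and the orthogonality of the chaoses give $\var(\Lc)=\var(\Mc)+O(1)$. This proves the variance asymptotics.

\subsection{The Central Limit Theorem}

By Proposition \ref{prop:reduce}, the standardisations of $\Lc$ and $\Mc$ differ by $O((\log\Lambda)^{-1/2})$ in $L^2$. So it suffices to treat $\Mc$. Write $\Mc=\mathfrak f\cdot\wick{\xi^{\otimes4}}$ with a symmetric tensor $\mathfrak f\in(\R^N)^{\otimes4}$, so that $\|\mathfrak f\|^2\asymp\log\Lambda$. The Malliavin--Stein bound \cite[Sections 5.1--5.2]{NP} states that the Wasserstein distance from the standardised $\Mc$ to the standard Gaussian law is
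\[
\ll\max_{1\le j\le3}\|\mathfrak f\otimes_j\mathfrak f\|\,/\,\|\mathfrak f\|^2 .
\]
Let $\mathfrak f_j$ denote $\mathfrak f$ viewed as an operator $(\R^N)^{\otimes(4-j)}\to(\R^N)^{\otimes j}$. Then $\|\mathfrak f\otimes_j\mathfrak f\|=\|\mathfrak f_j^*\mathfrak f_j\|_{HS}\le\|\mathfrak f_j\|_{op}\|\mathfrak f\|$.

Define $U_j:(\R^N)^{\otimes j}\to L^2(M;(\R^3)^{\otimes j})$ by $U_j(h_1\otimes\dots\otimes h_j)=X_{h_1}\otimes\dots\otimes X_{h_j}$. Then $\mathfrak f_j=\frac k{24\sqrt2}U_j^*A_4U_{4-j}$. Lemma \ref{lem:R} gives $\|U_1\|^2\ll1/(k\eta)$. For $j=2,3$, the operator $U_jU_j^*$ has kernel $R^{\otimes j}$, so Schur's test and \eqref{eq:Rint} give the same bound for $\|U_j\|^2$. Hence $\|\mathfrak f_j\|_{op}\ll1/\eta\le1$, and the distance is $\ll1/\|\mathfrak f\|\ll(\log\Lambda)^{-1/2}$.\qed

\appendix

\section{Proof of Proposition \ref{prop:weyl}}\label{app}

Elliptic regularity gives $\|u\|_{H^m}\ll(1+\mu)^m\|u\|_2$ for $u$ in the span of $\{\phi_j:\nu_j\le\mu\}$. Combined with the inequality $\|u\|_\infty^2\ll\|u\|_2\|u\|_{H^2}$, this yields, uniformly on $M$,
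\begin{equation}\label{eq:crude}
\sum_{\nu_j\le\mu}|\nabla^m\phi_j(x)|^2\ll(1+\mu)^{2+2m}.
\end{equation}

Let $|\zeta|\asymp\lambda$, $\re\zeta\ge0$ and $t=\im\zeta>0$. The resolvent $(-\Delta-\zeta^2)^{-1}$ has norm $O(1/(\lambda t))$. Denote its kernel by $G_\zeta$. The Euclidean Green function is
\[
g_\zeta(s)=\frac i4H_0^{(1)}(\zeta s)=\frac1{2\pi}\int_0^\infty\frac{J_0(\nu s)}{\nu^2-\zeta^2}\,\nu\,d\nu .
\]
It satisfies $|g_\zeta(s)|\ll(\lambda s)^{-1/2}e^{-ts}$, and $g_\zeta'/\lambda$ obeys the same bound for $\lambda s\ge1$. In particular,
\begin{equation}\label{eq:gnorm}
\|g_\zeta\|_{L^2(\R^2)}\ll(\lambda t)^{-1/2},\qquad\|s\,g_\zeta\|_{L^2(\R^2)}\ll t^{-1}(\lambda t)^{-1/2}.
\end{equation}

\subsection*{Step 1: two parametrices}
We construct functions $V_\zeta(z)=\sum_ib_i\,g_\zeta(s_i)$, with at most two terms. The coefficients $b_i=O(1)$ and the distances $s_i$ depend on $(x,z)$ but not on $\zeta$. We also choose a number $\kappa$, with $1\le\kappa\le\lambda/2$, such that for $\kappa\le t\le\lambda$
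\begin{equation}\label{eq:param}
\|G_\zeta(x,\cdot)\|_2+\|G_\zeta(z,\cdot)\|_2\ll(\lambda t)^{-1/2},\qquad|G_\zeta(x,z)-V_\zeta(z)|\ll\kappa^2/t^2 .
\end{equation}
In each case $V_\zeta$ satisfies the boundary condition and $(-\Delta-\zeta^2)V_\zeta=\delta_x+\mathcal E$, where $\delta_x$ is the Dirac mass and $\mathcal E\in L^2$. Consequently $G_\zeta(x,\cdot)=V_\zeta-(-\Delta-\zeta^2)^{-1}\mathcal E$, and so
\begin{equation}\label{eq:resid}
\|G_\zeta(x,\cdot)\|_2\ll\|V_\zeta\|_2+\frac{\|\mathcal E\|_2}{\lambda t},\qquad|G_\zeta(x,z)-V_\zeta(z)|\le\|G_\zeta(z,\cdot)\|_2\|\mathcal E\|_2 .
\end{equation}

\emph{(a) Up to the boundary.} Take $\kappa=\lambda^{1/2}$, an interior point $x$ with $|x|\le\frac13$ in one of the charts, and $c=\sqrt{w(x)}$. Let $\chi$ be a radial cut-off equal to $1$ on $|z|\le\frac12$ and supported in $|z|\le\frac34$. Put
\[
V_\zeta(z)=\chi(z)\big[g_\zeta(c|x-z|)+\sigma g_\zeta(c|x-\bar z|)\big],
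\]
without the second term in an interior chart. Since $\Delta=w^{-1}(\partial_1^2+\partial_2^2)$, we have $\mathcal E=\zeta^2(w(x)/w(z)-1)V_\zeta$, up to exponentially small terms coming from $\chi$. Moreover $|w(x)/w(z)-1|\ll|x-z|\le|x-\bar z|$. So \eqref{eq:gnorm} gives $\|\mathcal E\|_2\ll\lambda^2t^{-1}(\lambda t)^{-1/2}$. As $t^2\ge\lambda$, the first bound in \eqref{eq:resid} gives $\|G_\zeta(x,\cdot)\|_2\ll(\lambda t)^{-1/2}$, uniformly on $M$. The second then gives $|G_\zeta(x,z)-V_\zeta(z)|\ll\lambda/t^2$ for all $z\ne x$. This is \eqref{eq:param}.

\emph{(b) In the interior.} Let $y=y(x)\gg\lambda^{-1/2}$ and $\kappa=\lambda^{\varepsilon/2}/y$. In geodesic polar coordinates around $x$, write the metric as $ds^2+j^2d\vartheta^2$. Let $\Theta=(s/j)^{1/2}$ be Hadamard's amplitude. It is smooth in $(x,z)$ and equals $1+O(s^2)$. A direct computation gives
\[
\Delta(\Theta f(s))=\Theta\,(f''+f'/s)+f\,\Delta\Theta .
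\]
Let $V_\zeta$ be $\Theta g_\zeta(s)$ multiplied by a smooth cut-off which equals $1$ for $s\le c_2y$ and vanishes for $s\ge2c_2y$, where $c_2$ is small. Since $ty\ge\lambda^{\varepsilon/2}$, the derivatives of the cut-off contribute to $\mathcal E$ less than any power of $1/\lambda$. Hence $\|\mathcal E\|_2\ll(\lambda t)^{-1/2}$, and $\|G_\zeta(x,\cdot)\|_2\ll(\lambda t)^{-1/2}$. The same argument applies at any $z$ with $d(x,z)\le c_2y$. For such $z$, \eqref{eq:resid} gives $|G_\zeta(x,z)-V_\zeta(z)|\ll1/(\lambda t)\le\kappa^2/t^2$. This is again \eqref{eq:param}.

\subsection*{Step 2: from the resolvent to the window}
Fix $x\ne z$ for which \eqref{eq:param} holds. Consider the signed measure on $[0,\infty)$
\[
m=\sum_j\phi_j(x)\phi_j(z)\,\delta_{\nu_j}-\frac1{2\pi}\sum_ib_iJ_0(\nu s_i)\,\nu\,d\nu .
\]
We claim that
\begin{equation}\label{eq:mI}
|m(I)|\ll\lambda\kappa\log\lambda .
\end{equation}

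By \eqref{eq:crude}, $|m|([0,\mu])\ll(1+\mu)^2$. For $\lambda/2\le\mu\le3\lambda$, \eqref{eq:param} gives
\[
\sum_{\nu_j\in[\mu,\mu+\kappa]}\phi_j(x)^2\ll(\lambda\kappa)^2\|G_{\mu+i\kappa}(x,\cdot)\|_2^2\ll\lambda\kappa ,
\]
and likewise at $z$. Hence $|m|([\mu,\mu+\kappa])\ll\lambda\kappa$ in this range.

Put $Q_\zeta(\nu)=(\nu^2-\zeta^2)^{-1}-(\nu^2+\lambda^2)^{-1}$. This is $O(\lambda^2\nu^{-4})$ for $\nu\ge3\lambda$ and for the $\zeta$ used below. Let $\mathcal C$ be the positively oriented boundary of the rectangle $\{\re\zeta\in I,\ |\im\zeta|\le\lambda\}$. For $\nu\ge0$ outside $\partial I$,
\[
\mathbf 1_I(\nu)=-\frac1{2\pi i}\oint_{\mathcal C}Q_\zeta(\nu)\,2\zeta\,d\zeta .
\]
Let $H(\nu)$ be the same integral restricted to $|\im\zeta|\ge\kappa$. We have
\[
\int Q_\zeta\,dm=[G_\zeta(x,z)-V_\zeta(z)]-[G_{i\lambda}(x,z)-V_{i\lambda}(z)] .
\]
So \eqref{eq:param}, and complex conjugation in the lower half-plane, give
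\[
\Big|\int H\,dm\Big|\ll\lambda\int_\kappa^\lambda\frac{\kappa^2}{t^2}\,dt+\kappa^2\ll\lambda\kappa .
\]

It remains to estimate the two omitted segments, centred at the endpoints $\mu\in\partial I$. We have
\[
2\zeta Q_\zeta(\nu)=-\frac1{\zeta-\nu}-\frac1{\zeta+\nu}-\frac{2\zeta}{\nu^2+\lambda^2}.
\]
The integral of the first term over such a segment has modulus $2\arctan(\kappa/|\mu-\nu|)$, and the other two terms are $O(1/\lambda)$. Therefore
\[
|\mathbf 1_I(\nu)-H(\nu)|\ll\frac{\kappa}{\kappa+\operatorname{dist}(\nu,\partial I)}\quad(\nu\le3\lambda),\qquad|H(\nu)|\ll\frac{\kappa\lambda^3}{\nu^4}\quad(\nu\ge3\lambda).
\]
The first bound extends to $\nu\in\partial I$ because $H$ is continuous. The two estimates for $|m|$ now give $\int|\mathbf 1_I-H|\,d|m|\ll\lambda\kappa\log\lambda$. This proves \eqref{eq:mI}. By continuity, it also holds for $x=z$ and, in case (a), up to the boundary.

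\subsection*{Step 3: derivatives}
Regard $m(I)$ as a smooth function $D(x,z)$; in case (b) we restrict to $d(x,z)\le c_2y$. By \eqref{eq:crude} and the explicit form of the Bessel term, its derivatives of order $n$ are $O(\lambda^{2+n})$. Rescale a product of coordinate squares of side $\asymp1/\lambda$ to a unit cube. The squares may touch the boundary. On the cube, apply the interpolation inequality
\[
\|D\|_{C^j}\ll\|D\|_{C^0}^{1-j/n}\|D\|_{C^n}^{j/n}
\]
with $n$ large. By \eqref{eq:mI}, the scaled derivatives of $D$ of any fixed order are $O(\lambda^{1+\varepsilon/2}\kappa)$. Multiplying by $c_I^2\asymp1/(\lambda\eta)$, we find that all the scaled derivatives of
\[
r(x,z)-\sum_ib_i\langle J_0(\nu s_i)\rangle
\]
are $O(\lambda^{\varepsilon/2}\kappa/\eta)$.

In case (a) this error is $O(\delta)$, and the sum equals $\chi(z)\,r^{c}(x,z)$ with $c=\sqrt{w(x)}$. The terms in which a derivative falls on $c$ are $\ll(s_i+1/k)(1+ks_i)^{-1/2}\ll k^{-1/2}\ll\delta$. For $|x|\le\frac14$ and $|z|\ge\frac12$, all the scaled derivatives of the sum are $O(k^{-1/2})$. This proves (1).

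In case (b) the error is $O(k^\varepsilon/(\eta y))$, and the sum equals $\Theta\langle J_0(\nu d(x,z))\rangle$ near the diagonal. On the diagonal it has value $1$, vanishing first derivatives, and mixed second derivatives $\frac12\langle\nu^2\rangle\Id+O(1)$. Together with \eqref{eq:weyl}, this proves (2).\qed

\end{document}
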